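\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\nonumber}
\newcommand{\sla}[1]{#1\hspace{-0.55em}/\hspace{0.1em}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title{Heavy flavor DIS operator matrix elements at large $n_f$\\ to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The massive operator matrix element $A_{Qg}$, which governs the heavy flavor part of $F_2(x,Q^2)$ at $Q^2\gg m^2$, is known to three loops. We calculate its leading--$n_f$ terms, with the color factors $n_f^{l-2}T_F^{l-1}C_{A,F}$, at every loop order $l$, for all even Mellin moments $N$ and exactly in $\ep$. The same is done for $A_{Qq}^{\sf PS}$. The results are finite sums of ratios of $\Gamma$--functions. They also determine the leading--$n_f$ part of the anomalous dimension $\gamma_{qg}$ to all orders. The second moment of the $4$--loop matrix element is given explicitly.
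\end{abstract}

\section{Introduction}

Charm production accounts for a large share of the deep--inelastic structure function $F_2$ at small $x$. For $Q^2\gg m^2$ its Wilson coefficients are products, in Mellin space, of massless coefficients and massive operator matrix elements (OMEs) \cite{Buza}. Two of these, $A_{Qg}$ and $A_{Qq}^{\sf PS}$, also generate the heavy quark density in the variable flavor number scheme.

At three loops, fixed moments were obtained in \cite{BBK}. Ablinger et al.\ \cite{A10} then found the terms $n_fT_F^2C_{A,F}$ of $A_{Qg}$ for general $N$, with the corresponding part of $\gamma_{qg}^{(2)}$; the full expressions are in \cite{ABKSW}. The $3$--loop OMEs have since been completed \cite{A24}. The $4$--loop singlet anomalous dimensions are now known as well, first at leading $n_f$ \cite{Davies} and recently in full \cite{G26}. The all--order large--$n_f$ results \cite{Gracey} concern the eigenvalues of the mixing matrix, which do not fix $\gamma_{qg}$ for $N>2$. We know of no result for $A_{Qg}$ beyond three loops, nor for $\gamma_{qg}$ at general $N$ beyond four.

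Here we extend both results of \cite{A10} to any number of loops. Chains of quark bubbles \cite{PMP} are not sufficient for this, since light quark triangles and boxes enter at the same order in $n_f$. We include them by treating the external gluons as a background field \cite{Abbott}. Related two--chain calculations for massless singlet structure functions are found in \cite{Stein}. Section~2 reduces the problem to one gluon loop, and Section~3 gives the gluon propagator. The main result, Eq.~(\ref{main}), is derived in Section~4. Renormalization and comparisons with the literature follow in Section~5.

\section{Massive OMEs at Large $n_f$}

We work in $d=4+\ep$ dimensions, at even $N\geq2$, and abbreviate
\begin{equation}
 e=\ep/2,\quad r=1+e,\quad n=2r,\quad s=(l-1)e,\quad E=le,\quad \nu=r-s,\quad \bar x=1-x .
\end{equation}
$(a)_j$ is the Pochhammer symbol. The unrenormalized OMEs are $\hat A_{Qi}=\sum_l\hat a^l\hat A^{(l)}_{Qi}$, with bare mass $m=1$ and $\hat a=\hat g^2\Gamma(1-e)/(4\pi)^{2+e}$. Multiplying $\hat A^{(l)}$ by $[\exp(-\gamma_Ee)\Gamma(1-e)]^l$ gives the normalization of \cite{A10,ABKSW}.

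We use the Euclidean metric with complex null vectors $p$ and $\Delta$, $\Delta\cdot p=1$. The $n$ directions orthogonal to both are denoted by $\perp$. Adding the twist--2 operator to the action changes the heavy quark propagator and vertex by
\begin{equation}
 q\to q+\tfrac12\Delta\,(\Delta\cdot q)^{N-1},\qquad
 \gamma_\mu\to\gamma_\mu+\tfrac12\sla\Delta\Delta_\mu W,\qquad
 W=\frac{x^{N-1}-y^{N-1}}{x-y}. \label{def}
\end{equation}
Here $x,y$ are the products of $\Delta$ with the two quark momenta. The first--order variation under (\ref{def}) is called $\delta$. Since $\delta q^2=(\Delta\cdot q)^N$, the OME is the variation of the squared mass of the external parton.

The external gluons form a plane wave of fixed color and momentum $\pm p$. Its polarization $\eta$ is averaged over the $\perp$--directions. Because $\Delta\cdot\eta=0$, it does not couple to the operator vertex. Operator vertices with two quantum gluons will drop out, by $\Delta^2=0$ or because they multiply a vanishing one--loop integral.

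After the light quarks are integrated out, each gluon loop costs a factor $1/n_f$ at fixed $\hat an_f$. The color factors $n_f^{l-2}T_F^{l-1}C_{A,F}$ therefore come from exactly one heavy quark loop and one dressed gluon loop. Corrections on the external legs are scaleless or need a second heavy loop. Let $\Pi$ be the heavy quark polarization operator in the background, $\Lambda$ the gluon kernel including the light quark loop, and ${\cal G}$ its inverse. With subscripts counting powers of the background,
\begin{equation}
 \hat A_{Qg}-\hat a\hat A^{(1)}_{Qg}
 =\hat g^2\!\int\!\frac{d^dk}{(2\pi)^d}\,
 \tr\bigl[\delta\Pi_2\,{\cal G}_0+\delta\Pi_1\,{\cal G}_1+\delta\Pi_0\,{\cal G}_2\bigr]. \label{loop}
\end{equation}
We keep only the routing through $k'=k-p$. The routing through $k+p$ is equal for even $N$ and cancels the symmetry factor $1/2$.

Let ${\cal P}$ be the covariant momentum. Gauge invariance gives $\Lambda{\cal P}=0$. It also makes $\delta\Pi\,{\cal P}$ proportional to the one--loop current of the background, which is independent of $k$ and leads to scaleless integrals in (\ref{loop}). Thus we may use any ${\cal G}$ with $\Lambda{\cal G}\Lambda=\Lambda$.

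The two quark lines of a loop carry $q_1$ and $q_2$, with $k=q_1-q_2$ and $q_i'=q_i-p$. We denote by $Q_i,Q_i'$ the vectors (\ref{def}) with $m$ appended as an extra component, and set $D_i=Q_i^2$, $D_i'=Q_i'^2$. Three traces are needed:
\begin{align}
 U_{\mu\mu'}&=\tfrac14\tr[\sla Q_1\sla\eta\sla Q_1'\gamma_{\mu'}\sla Q_2\gamma_\mu]/(D_1D_1'D_2),\N\\
 S_{\mu\mu'}&=\tfrac14\tr[\gamma_\mu\sla Q_2\gamma_{\mu'}\sla Q_1\sla\eta\sla Q_1'\sla\eta\sla Q_1]/(D_1^2D_1'D_2),\label{traces}\\
 V_{\mu\mu'}&=\tfrac14\tr[\gamma_\mu\sla Q_1\sla\eta\sla Q_1'\gamma_{\mu'}\sla Q_2'\sla\eta\sla Q_2]/(D_1D_1'D_2D_2').\N
\end{align}
In units of $4\hat g^2T_F$, the integrand of $\Pi_1$ is $-U$, and products of two first--order terms carry $C_A$. The color--traced integrand of $\Pi_2$ is $C_F(2S+V)-C_AV/2$. The light quark loops are $n_f$ times the same expressions, at $m=0$ and without (\ref{def}). All traces follow from the split into a vector and a three--form,
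\begin{equation}
 \sla Q_1\sla\eta\sla Q_1'=(\eta\cdot q_1)(\sla Q_1+\sla Q_1')-(Q_1\cdot Q_1')\sla\eta
 +Q_1\wedge\eta\wedge Q_1' . \label{split}
\end{equation}
The trace of two three--forms is a Gram determinant. The contraction $\gamma_\mu\cdots\gamma_\mu$ multiplies a $j$--form by $(-1)^j(d-2j)$, where the mass direction is not counted in $j$ but gives a further sign.

\section{The Gluon Propagator}

Let $P$ and $P'$ project transversely to $k$ and $k'$. The light bubble gives $\Lambda_0=k^2[1-b(k^2)^e]P$, with
\begin{equation}
 b=\hat a\,b_0,\qquad b_0=8n_fT_F\,B(2+e,2+e)/e .
\end{equation}
We take ${\cal G}_0=G\,\delta_{\mu\mu'}$. At each order in $b$ all functions are homogeneous, so we set $k^2=1$ and $k'^2=1-\omega$, with $\omega=2p\cdot k$. The scalar propagators at $k$ and $k'$ are then
\begin{equation}
 G=\frac1{1-b},\qquad G'=\frac1{(1-\omega)\,[1-b(1-\omega)^e]} .
\end{equation}
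The coefficient of $\omega^j$ in a function $f$ is written $[f]_j$. We also use
\begin{equation}
 \pi_j=\frac{(-e)_j}{j!},\qquad \chi=\frac{N-e}{(N+1)(N+2)} .
\end{equation}
The light loops are simplest for the polarization $\eta_*=\eta-cp$, with $c=\eta\cdot k/p\cdot k$, which is orthogonal to $p$ and $k$.

\paragraph{Triangle.}
$P\Lambda_1P'$ has only two components, in which $\eta_*$ is carried by one leg or by the other. Contract $U$ with $\eta_{*\mu}$ and drop terms $\propto k'_{\mu'}$. Feynman parameters and one partial integration in $u$ leave
\[
 p_{\mu'}\,\Gamma(-e)\int_0^1\!dt\,du\;\bar t\,[t\bar t(1-u\omega)]^e\,\bigl[1+2e+u+(t-\bar t)\bar u\bigr].
\]
Together with the tree vertex this gives $P\Lambda_1P'=-\Theta\,\eta_*(P'p)+\Theta'\,(Pp)\eta_*$, where
\begin{equation}
 \begin{Bmatrix}\Theta\\ \Theta'\end{Bmatrix}
 =2-b\int_0^1\!du\,(1-u\omega)^e\Bigl[3+2e-\frac{2+e}{r}\begin{Bmatrix}\bar u\\ u\end{Bmatrix}\Bigr].
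\end{equation}
The first order of $\Lambda{\cal G}\Lambda=\Lambda$ fixes only the transverse part of ${\cal G}_1$. A solution for the original polarization $\eta$ is
\begin{align}
 &{\cal G}_1^{\mu'\mu}=2\eta\cdot k\,g_0\,\delta^{\mu'\mu}
 +GG'\bigl(\Theta\,p^{\mu'}\eta^\mu-\Theta'\eta^{\mu'}p^\mu\bigr)-2\eta\cdot k\,g_2\,p^{\mu'}p^\mu,\label{G1}\\
 &g_0=(G-G')/\omega,\qquad g_1=GG'\Theta',\qquad g_2=GG'(\Theta-\Theta')/\omega .\label{gi}
\end{align}
It is regular at $\omega=0$. The function $g_1$ is defined for later use.

\paragraph{Box.}
For the polarization $\eta_*$, let $\rho$ be the square of the part of $q_1$ orthogonal to $p$ and $k$, and let $\Sigma=1/(D_1D_2')+1/(D_1'D_2)$. The relevant terms of the two contractions are
\begin{align}
 S_{\mu\mu}&\to\frac{2\rho+2r\,p\cdot q_2D_1}{D_1^2D_1'D_2}\to\frac{r^2}{e}(2\chi-1),&
 S_{pp}&\to\frac{2\rho\,p\cdot q_2}{rD_1D_1'D_2}\to-\frac{(2+e)\chi}{2(3+2e)},\N\\
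 V_{\mu\mu}&\to\frac{2\rho}{D_1D_1'D_2D_2'}-e\Sigma\to4r\chi-2e,&
 V_{pp}&\to-\frac{\rho\Sigma}{r}\to-\frac{r\chi}{3+2e}.\label{box}
\end{align}
The last entries are the integrated contributions to $\Lambda_2$ in units of $-b(3+2e)\pi_N/r$. They are the coefficients of $\omega^N$ on the left and of $\omega^{N+2}$ on the right.

After averaging over $\eta_*$, a tensor transverse to $k$ has one eigenvalue ($L$) along $Pp$ and an $n$--fold eigenvalue ($T$) orthogonal to it. We need only their coefficients of $\omega^N$. For $P{\cal G}_2P$ we call these $t_L$ and $t_T$. The $C_F$--part of $\Lambda_2$ is transverse by itself and ${\cal G}_2=-G^2\Lambda_2$. Hence (\ref{box}) gives
\begin{equation}
 t_T^F=-bG^2\pi_N\frac{(3+2e)(r^2+e^2)(1-2\chi)}{e\,r^2},\qquad
 t_L^F=4bG^2\pi_N\frac{(3+2e)\chi}{r}. \label{tF}
\end{equation}
For the $C_A$--part, the components along $k$ follow from the Ward identity $\Lambda_2k=-\Lambda_1\eta_*$. Subtracting them from $-V/2$ leaves
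\begin{align}
 \Lambda_L&=[\Theta']_{N-1}-b\bigl[(1-2\chi)\pi_N-\pi_{N-1}\bigr],\N\\
 n\Lambda_T&=-b\bigl[(3+2e)(e/r-2\chi)\pi_N-\pi_N+\pi_{N-1}\bigr]-\Lambda_L .
\end{align}
Now insert (\ref{G1}) into the second order of $\Lambda{\cal G}\Lambda=\Lambda$, and split the intermediate index into its parts transverse and parallel to $k'$. The parallel part is fixed by $k'\cdot\Lambda_1=-\eta_*\cdot\Lambda_0$. The terms $\propto\eta_*\eta_*$ complete a square:
\begin{equation}
 P{\cal G}_2P=-G^2P\Lambda_2P+G^2G'\Theta'^2(Pp)(Pp)-\frac{G'}{1-\omega}\Bigl(1-\frac\omega2G\Theta\Bigr)^2\eta_*\eta_* .
\end{equation}
With $(Pp)^2=-\omega^2/4$ this gives
\begin{equation}
 t_T^A=-G^2\Lambda_T-\frac1n\Bigl[\frac{G'(1-\omega G\Theta/2)^2}{1-\omega}\Bigr]_N,\qquad
 t_L^A=-G^2\Lambda_L-\frac{G^2}{4}\bigl[G'\Theta'^2\bigr]_{N-2}. \label{tA}
\end{equation}
We return from $\eta_*$ to $\eta$ by conjugating ${\cal G}$ with $\exp(2ic\sin p\cdot x)$, where $x$ is here the position. This produces the term with $g_0$ in (\ref{G1}), and adds to the $C_A$--part of ${\cal G}_2$
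\begin{equation}
 c^2(G'-G)\,\delta_{\mu\mu'}-c\,\omega g_2\,(p_\mu\eta_{*\mu'}+\eta_{*\mu}p_{\mu'}). \label{extra}
\end{equation}
Its poles in $\omega$ cancel between the two routings.

For an external light quark only $\delta\Pi_0$ contributes. The role of ${\cal G}_2$ is taken by the forward Compton tensor, $C_FG^2[4(Pp)(Pp)+\omega P]/(1-\omega)$. Apart from the factor $C_F$, it has $t_T=G^2$ and $t_L=0$.

\section{The $n_f^{l-2}$--contributions for all--$N$}

All terms at $l$ loops share the factor
\begin{equation}
 {\cal N}_l=4T_F\,b_0^{\,l-2}\,\frac{\Gamma(-E)\,\Gamma(1+s)\,B(1-s,1-s)}{\Gamma(2+e)\,\Gamma(1-e)^2}.
\end{equation}
We treat $s$ as an independent analytic regulator and set $s=(l-1)e$ at the end.

\subsection{The term $\delta\Pi_0{\cal G}_2$}

This term factorizes into transverse and longitudinal parts, much as in high--energy factorization and in the photon density \cite{CCH}. Let $\xi=\Delta\cdot k$, let $P_L$ project on $P\Delta$, and let $P_T=P-P_L$. One Feynman parameter gives $\delta\Pi_0=4\hat aT_F\,\xi^N(I_TP_T+I_LP_L)$, with $M=1+u\bar uk^2$ and
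\begin{equation}
 I_T=-\int_0^1\!du\,u^{N-1}\Bigl[\frac{1-2u\bar u}{e}M^e+u\bar uk^2M^{e-1}\Bigr],\qquad
 I_L=-4\int_0^1\!du\,u^{N+1}\bar u^2k^2M^{e-1}. \label{I}
\end{equation}
The radial integrals $\int dk^2(k^2)^{s-1}I_{T,L}$ are Beta functions, in the ratio of
\begin{equation}
 h_T=(N+1-2s)(N+2-2s)-2(N-s),\qquad h_L=-4s(N-s).
\end{equation}
For the angular integral we use $\langle\xi^i\omega^j\rangle=\delta_{ij}\,j!/(2+e)_j$. In (\ref{extra}) the polarization average gives $c^2\to4(1-\xi\omega)/(n\omega^2)$ and, up to a multiple of $k$, $c\eta_*\to-[\Delta+2(2-\xi\omega)p/\omega^2]/n$. Define
\begin{equation}
 \kappa=\frac{4r(N+r)}{N(N-1)},\qquad
 \Omega=\frac{N!\,(1-s)_{N-1}}{2s\,(2+e)_N\,(3-2s)_N}.
\end{equation}
The contributions are then ${\cal N}_lC_FT^F$ and ${\cal N}_lC_AT^A$, where $T^{F,A}$ are the coefficients of $b^{l-2}$ in
\begin{align}
 T^i&:\quad\Omega\,\bigl\{nh_Tt_T^i+h_Lt_L^i+\kappa(h_T-h_L)(t_T^i-t_L^i)+\delta_{iA}\,T'\bigr\},\label{T}\\
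 T'&=\frac{2(N+3+2e)}{N(N-1)}(h_T-h_L)\,[g_2]_{N-1}+\frac{2(nh_T+h_L)}{N+2+e}\,[G']_{N+2}.\N
\end{align}
Inserting the values for an external quark, we obtain the pure--singlet OME,
\begin{equation}
 \hat A^{{\sf PS},(l)}_{Qq}={\cal N}_l\,C_F\,(l-1)\,\Omega\,\bigl[nh_T+\kappa(h_T-h_L)\bigr]. \label{PS}
\end{equation}

\subsection{The terms $\delta\Pi_2{\cal G}_0$ and $\delta\Pi_1{\cal G}_1$}

From now on $x=\Delta\cdot q_1$ and $y=\Delta\cdot q_2$. We set
\begin{align}
 &z=x-y,\quad X=x-\tfrac12,\quad Y=y-\tfrac12,\quad \Upsilon=2Y+2(1-e)X,\quad H=x^{N-1}+\bar x^{N-1},\N\\
 &\rho_{ij}=q_{i\perp}\cdot q_{j\perp},\qquad \rho_{ki}=k_\perp\cdot q_{i\perp},\qquad \rho_{kk}=k_\perp^2 .
\end{align}
The traces are expanded with (\ref{split}) to first order in (\ref{def}). One uses $(Q_1-Q_1')^2=H$ and $(Q_1-Q_2)^2=k^2+z^2W$, and at zeroth order $\rho_{11}+m^2=\bar xD_1+xD_1'$. Scaleless terms are dropped, as are terms without $p$, which vanish by $\Delta^2=0$. In $V$ we combine the terms related by $1\leftrightarrow2$ and by $q_i\to-q_i'$. The numerators of $S_{\mu\mu}$ and $V_{\mu\mu}$ become
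\begin{align}
 M_S&=\bigl[r(k^2+z^2W)-2m^2\bigr]\Bigl(\frac{2\rho_{11}}r+H\Bigr)+2Wy\Bigl(\frac{2x\rho_{11}}r-D_1\Bigr)\N\\
 &\quad+D_1\bigl[2\rho_{12}-2\rho_{11}+r(2p\cdot q_2-\bar yH+y^{N-1})\bigr],\\
 M_V&=\rho_{12}\Bigl(2k^2-\frac{4m^2}r\Bigr)+\rho_{k1}(D_2+D_2')-\rho_{k2}(D_1+D_1')-e(D_1D_2'+D_1'D_2)\N\\
 &\quad+2x^{N-1}\Bigl\{\rho_{12}\Bigl[1+2z+\frac{(1-e)(1+2e)}r\Bigr]+2(1-e)m^2+(e+\Upsilon)D_2+(e-\Upsilon)D_2'\Bigr\}\N\\
 &\quad+W\Bigl[2m^2+\frac{\rho_{12}}r(1+2e+4XY)\Bigr].
\end{align}
In the triangle we use the reflection $(q_1,q_2,k)\to(-q_1',-q_2,-k')$, which exchanges the two middle terms of (\ref{G1}). The contraction $-U\cdot{\cal G}_1$ then has the numerator $-g_0M_0+2g_1M_1+g_2M_2$, with
\begin{align}
 M_0&=-\rho_{kk}(D_1+D_1')+\rho_{k1}\Bigl[k^2+k'^2-\frac{4m^2}r+2W\Bigl(z^2+\frac{2Xy}r\Bigr)\Bigr]-H\rho_{k2},\\
 2M_1&=\frac{\rho_{12}}r(D_1-D_1')+\Bigl(\frac{\rho_{11}}r-D_1'\Bigr)(2p\cdot q_2+y^{N-1})
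 +H\Bigl[\rho_{12}\frac{\bar x-r}r-m^2+2\bar x\,p\cdot q_2\Bigr]\N\\
 &\quad+W\Bigl[\rho_{12}\frac{x-r}r-m^2+y\Bigl(\frac{\rho_{11}}r-D_1\Bigr)\Bigr],\\
 rM_2&=\rho_{k1}(D_1-D_1'-XH)(2p\cdot q_2+y^{N-1})+W\bigl[\rho_{k2}D_1-2\rho_{k1}(\rho_{12}+m^2)\bigr].
\end{align}
In these numerators $H$, $W$, $x^{N-1}$ and $y^{N-1}$ mark the terms of first order. In all other terms $\delta$ acts on the $D_i$ and $D_i'$.

At order $b^{l-2}$ the gluon propagator is $(k^2)^{-\nu}$. Combine $D_1,D_1'$ with weights $\bar u,u$, and $D_2,D_2'$ with weights $\bar v,v$. Give the three resulting lines the Schwinger parameters $T\bar t$, $Tt$ and $s_3=T\lambda t\bar t/\bar\lambda$. The graph polynomial is $T^2t\bar t/\bar\lambda$, and the measure factorizes into $T^{-E-1}\exp(-T)\,\lambda^{\nu-1}\bar\lambda^{s}(t\bar t)^{-s}$. After removing ${\cal N}_l$, one is left with the independent averages
\begin{equation}
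 \langle\lambda^i\bar\lambda^j\rangle=\frac{(\nu)_i(1+s)_j}{(2+e)_{i+j}},\qquad
 \langle t^i\bar t^j\rangle=\frac{(1-s)_i(1-s)_j}{(2-2s)_{i+j}},\qquad
 \langle u^j\rangle=\langle v^j\rangle=\frac1{j+1}. \label{av}
\end{equation}
The first two hold for negative integers $i,j$ as well. With $\alpha=\lambda t$ and $\beta=\lambda\bar t$, the Gaussian integrations amount to the following rules.
\begin{enumerate}
\item With $j_1$ and $j_2$ denominators on the two quark lines, there is a factor $T^{j_1+j_2-3}\,\bar t^{\,j_1-2}t^{\,j_2-2}$. A squared $D_1$ gives a further $\bar u$. At the end, $Tm^2\to-E$.
\item The momentum fractions are $x=u-\alpha(u-v)$ and $y=v+\beta(u-v)$. In $S$ one has $v=0$.
\item Per component, $2T\langle q_1q_1\rangle=\bar\alpha/\bar t$, $2T\langle q_1q_2\rangle=\lambda$ and $2T\langle q_2q_2\rangle=\bar\beta/t$. Therefore $2T\,p\cdot q_2$ acts on the functions of $x,y$ as $\lambda\partial_x+(\bar\beta/t)\partial_y$.
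\item In a numerator, $k^2\to(\nu-1)/s_3$. Against simple denominators, $D_1\to\delta_{\bar u}/(T\bar t)$, $D_1'\to\delta_u/(T\bar t)$, $D_2\to\delta_{\bar v}/(Tt)$ and $D_2'\to\delta_v/(Tt)$. Here $\delta_u$ means evaluation at $u=0$, $\delta_{\bar u}$ at $u=1$, and likewise for $v$.
\item Varying the denominators inserts $-4T\bar t\bar ux^N$ in $V$, by its symmetries. In $S$ and $U$ it inserts $-T\Phi$, with $\Phi$ as in (\ref{Phi}).
\end{enumerate}
The function $\Phi$ and the combination in which its derivative occurs are
\begin{equation}
 \Phi=\bar t\,(\bar ux^N+u\bar x^N)+ty^N,\qquad
 \Xi=y^{N-1}-N\bigl[\beta(\bar ux^{N-1}-u\bar x^{N-1})+\bar\beta y^{N-1}\bigr]. \label{Phi}
\end{equation}
Applying the rules term by term to $M_S$ and $M_V$ gives
\begin{align}
 K_S&=\frac1t\Bigl\{\bar u\Bigl[\frac{r(e-s)\bar\lambda}{\lambda t\bar t}+2E\Bigr](\bar tH-2\bar\alpha\Phi)
 +2W\bigl[r\bar u\bar\alpha z^2+y(2\bar u\bar\alpha x-1)\bigr]
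 +r\Bigl[\frac{2\bar\lambda\Phi}{\bar t}+\Xi-\bar yH\Bigr]\Bigr\}_{v=0},\label{KS}\\
 K_V&=-4x^N\Bigl\{\bar u\Bigl[\frac{2r(e-s)\bar\lambda}{t}+4E\beta\Bigr]
 +\frac{r\bar\lambda}{t}\bigl[\bar u(\delta_v+\delta_{\bar v})+\delta_u\bigr]-\frac et\,\delta_u\delta_{\bar v}\Bigr\}\N\\
 &\quad+2x^{N-1}\Bigl\{\lambda\bigl[r(1+2z)+(1-e)(1+2e)\bigr]-2(1-e)E
 +\frac{(e+\Upsilon)\delta_{\bar v}+(e-\Upsilon)\delta_v}{t}\Bigr\}\N\\
 &\quad+W\bigl[\lambda(1+2e+4XY)-2E\bigr].\label{KV}
\end{align}

In the triangle, $p$ flows through the gluon line instead of line 2. At order $b^{l-2}$ the functions $g_i$, $i=1,2$, are homogeneous of degree $-\nu-i$. Only finitely many powers of $\omega$ contribute at fixed $N$, so $g_i$ may be written as a superposition of the powers $[(k-vp)^2]^{-\nu-i}$. Comparing Taylor coefficients, the same rules apply with an extra factor $s_3^{\,i}$ and
\begin{equation}
 x=u-\alpha(u-v),\qquad y=\beta(u-v),\qquad
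 \langle v^j\rangle_i=\frac{j!}{(\nu)_{i+j}}\,[g_i]_j\Big|_{b^{l-2}} . \label{avi}
\end{equation}
The function $g_0=-\nu\int_0^1dv\,[(k-vp)^2]^{-\nu-1}$ corresponds to $-s_3$ and the uniform average (\ref{av}). For the term of $M_0$ with $k^2+k'^2$ we use
\[
 (k^2+k'^2)g_0=2\,\frac{k^2G-k'^2G'}{k^2-k'^2}-G-G'\;\to\;-\bigl[2(e-s)+\delta_v+\delta_{\bar v}\bigr].
\]
The three triangle terms become, with $x,y$ from (\ref{avi}),
\begin{align}
 K_0&=\Phi\Bigl\{\frac r{t\bar t}\Bigl[\lambda(\delta_u+\delta_{\bar u})-\bar\lambda\bigl(2(e-s)+\delta_v+\delta_{\bar v}\bigr)\Bigr]-4E\lambda\Bigr\}
 +2\lambda W(rz^2+2Xy)+\frac{r\beta H}{t},\label{K0}\\
 K_1&=\frac\lambda{\bar\lambda}\Bigl\{\lambda\Phi(\delta_u-\delta_{\bar u})+(\bar\alpha-\delta_u)\Xi+Wy(\bar\alpha-\delta_{\bar u})\N\\
 &\qquad\quad+\bar t\,\Bigl[H\bigl(\lambda(\bar x-r)+E\bigr)+\lambda\partial_x(\bar xH)+W\bigl(\lambda(x-r)+E\bigr)\Bigr]\Bigr\},\label{K1}\\
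 K_2&=\frac{\alpha\beta}{\bar\lambda}\Bigl\{\frac{(\delta_{\bar u}-\delta_u)\Xi}{\bar t}-\lambda\partial_x(XH)
 +W\Bigl[2E-(3+2e)\lambda+\frac{\bar\alpha-\delta_{\bar u}}{t}\Bigr]\Bigr\}.\label{K2}
\end{align}

\subsection{Result}

Adding the three terms of (\ref{loop}), we obtain the leading--$n_f$ part of the OME for all $l\geq2$, all even $N\geq 2$ and arbitrary $\ep$:
\begin{equation}
 \boxed{\begin{aligned}
 \hat A^{(l)}_{Qg}(N)&={\cal N}_l\,\bigl\{C_FR_F+C_AR_A\bigr\},\\
 R_F&=\langle2K_S+K_V\rangle+T^F,\\
 R_A&=\langle K_0-\tfrac12K_V\rangle+\langle K_1\rangle_1+\langle K_2\rangle_2+T^A .
 \end{aligned}} \label{main}
\end{equation}
No integration remains. The kernels are polynomials in $u,v$ and Laurent polynomials in $\lambda,\bar\lambda,t,\bar t$, so (\ref{av}) and (\ref{avi}) turn them into finite sums. For each $N$ and $l$, $R_F$ and $R_A$ are rational in $e$. The only transcendental numbers in the $\ep$--expansion are thus the values $\zeta_j$ generated by ${\cal N}_l$, and their products.

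The second moment gives the momentum fraction of the heavy quark. With $\sigma=s-e$, $\theta=(1-s)/(6-4s)$ and $\kappa=2r(3+e)$, it reads at any loop order
\begin{align}
 3s(2+e)_2R_F&=16-12e-28e^2-8e^3-s(38+30e-16e^2-8e^3)\N\\
 &\quad-s^2(31-13e-50e^2-16e^3)+s^3(20+29e+6e^2)-s^4(3+2e)\N\\
 &\quad+\frac{2(l-2)\theta(3+2e)(1-e)}{r}\bigl[(r^2+e^2)(4+e)(4+e-s)+e(2-e)(\kappa+s)\bigr],\label{RF2}\\
 6s(2+e)_2R_A&=-s\bigl[30+18e+18e^2+6e^3-s(63+18e-33e^2-12e^3)-3(1-e)s^2\bigr]\N\\
 &\quad+3\Bigl[2-\frac{\sigma(5+4e)}{2r}\Bigr]\bigl[s(16+17e+4e^2)+s^2-2(2+e)_2\bigr]-\frac{\sigma(1-s)(2+e)_2}{r}\N\\
 &\quad+6\theta\Bigl\{(\kappa+s)\Bigl[4-\frac{\sigma(28+9e-8e^2+e^3)}{3r}+\frac{\sigma(\sigma-e)(5+4e)^2}{8r^2}\Bigr]\N\\
 &\qquad\quad-(4+e-s)\Bigl[\frac{2\sigma r(1-e)(4+e)}{3}+\frac{\sigma(\sigma-e)}{8r^2}\Bigr]\N\\
 &\qquad\quad+\frac{\sigma(5+2e)(2+e)(\nu+2)}{3r}+\frac{(\nu)_3(2r-2rs-s)}{3}\Bigr\}.\label{RA2}
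\end{align}
The terms $\propto\sigma(\sigma-e)$ first contribute at four loops. They include the diagrams with two light quark triangles.

\section{Renormalization and Fixed Moments}

We use the $\overline{\rm MS}$--scheme for the coupling $a_s=\alpha_s/(4\pi)$, the operators and the mass, and set $\mu=m(m)$. The factor $\Gamma(1-e)$ in $\hat a$ does not affect renormalized quantities. The anomalous dimensions are defined by $dO/d\ln\mu^2=-\sum_ja_s^{j+1}\gamma^{(j)}O$, as in \cite{Davies}. They are half those of \cite{A10}.

Let $O_Q$ be the heavy quark operator and $O_\Sigma$ the light quark singlet. The combination $n_fO_Q-O_\Sigma$ is a flavor non--singlet and renormalizes multiplicatively. If $Z$ is the singlet matrix of the light theory, then up to terms with further heavy loops
\begin{equation}
 n_fA_{Qg}=Z_{\sf NS}\bigl[n_f\hat A_{Qg}(Z^{-1})_{gg}+(n_f\hat A^{\sf PS}_{Qq}-1)(Z^{-1})_{qg}\bigr]. \label{ren}
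\end{equation}
Put
\[
 \tau=\tfrac43T_Fn_f,\qquad w=\frac{\tau a_s}e,\qquad f_N=\frac{3(N^2+N+2)}{N(N+1)(N+2)} .
\]
Equation (\ref{I}) at $k^2=0$ gives $n_f\hat A^{(1)}_{Qg}=-f_N\tau/e$. At leading order in $1/n_f$ one has $\hat a=a_s/(1+w)$, $(Z^{-1})_{gg}=1+w$ and $(Z^{-1})_{qg}=-f_Nw$. The bracket in (\ref{ren}) then vanishes, so $Z_{\sf NS}$ is not needed at the next order.

At that order the terms with two or more loops contribute $n_f\sum_la_s^lF_l$, where
\begin{equation}
 F_l=\sum_{j=2}^l\Bigl(-\frac\tau e\Bigr)^{l-j}
 \Bigl[\binom{l-2}{j-2}\hat A^{(j)}_{Qg}+f_N\binom{l-2}{j-1}\hat A^{{\sf PS},(j)}_{Qq}\Bigr].
\end{equation}
The corrections to $\hat a$ and to $(Z^{-1})_{gg}$ are pure poles multiplied by $w$, and give only double or higher poles. Mass renormalization adds the pure poles $-2f_N\tau a_s\ln Z_m$. The remaining single pole must be cancelled by $(Z^{-1})_{qg}$, whose residue yields $\gamma_{qg}$ under $a_s\partial/\partial a_s$. Hence, for all $l\geq2$ and even $N$, the leading--$n_f$ terms are
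\begin{equation}
 \boxed{\;A^{(l)}_{Qg}=F_l\big|_{e^0},\qquad
 \gamma_{qg}^{(l-1)}=l\,\Bigl\{n_fF_l\big|_{e^{-1}}-\frac{2f_N\tau}{l-1}\,\gamma_m^{(l-2)}\Bigr\}.\;} \label{gam}
\end{equation}
The mass anomalous dimension, $d\ln m/d\ln\mu^2=-\sum_ja_s^{j+1}\gamma_m^{(j)}$, is known to all orders at leading $n_f$ \cite{PMP}. It begins with $\gamma_m^{(0,1,2)}=C_F\,(3,\,-5\tau/2,\,-35\tau^2/12)$.

We expanded the formulae by hand in several known cases. Let $a^{(l)}_{Qg}$ be the constant term of the unrenormalized OME in the normalization of \cite{A10}. At three loops, (\ref{main}) gives
\begin{align}
 a^{(3)}_{Qg}(2)&=n_fT_F^2\Bigl\{C_F\Bigl[\frac{158}{243}+\frac{40}9\zeta_2+\frac{896}{81}\zeta_3\Bigr]
 -C_A\Bigl[\frac{6706}{2187}+\frac{250}{81}\zeta_2+\frac{616}{81}\zeta_3\Bigr]\Bigr\},\\
 a^{(3)}_{Qg}(4)&\approx n_fT_F^2\bigl\{C_F[1.8667+2.0925\,\zeta_2+6.4300\,\zeta_3]
 +C_A[13.0019-0.8421\,\zeta_2-8.9738\,\zeta_3]\bigr\}.
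\end{align}
Both agree with \cite{BBK,A10,ABKSW}, the second to the digits shown. Equation (\ref{PS}) reproduces the $3$--loop pure--singlet constant of \cite{ABKSW} at $N=2$. Continuing (\ref{T}) to $N=1$, the rational part of its residue in $a_{Qg}^{(3)}$ is $-n_fT_F^2(18400\,C_A+185408\,C_F)/729$, again as in \cite{ABKSW}.

The terms that first appear at four loops are tested by the anomalous dimension. For $T_F=1/2$, Eqs.~(\ref{PS}), (\ref{RF2}), (\ref{RA2}) and (\ref{gam}) give
\begin{equation}
 \gamma_{qg}^{(3)}(2)=n_f^3\Bigl\{C_F\Bigl[-\frac{8744}{2187}+\frac{128}{27}\zeta_3\Bigr]
 +C_A\Bigl[\frac{3385}{2187}-\frac{176}{81}\zeta_3\Bigr]\Bigr\},
\end{equation}
in agreement with \cite{Davies,Moch}. One order further in $e$ we obtain the $4$--loop constants, which are new:
\begin{align}
 a^{(4)}_{Qg}(2)&=n_f^2T_F^3\Bigl\{C_A\Bigl[\frac{245782}{2187}+\frac{39116}{2187}\zeta_2+\frac{189200}{2187}\zeta_3-\frac{11792}{81}\zeta_4\Bigr]\N\\
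 &\qquad\qquad-C_F\Bigl[\frac{6571240}{19683}+\frac{67744}{2187}\zeta_2+\frac{212960}{2187}\zeta_3-\frac{8576}{27}\zeta_4\Bigr]\Bigr\},\\
 A^{(4)}_{Qg}(2)&=n_f^2T_F^3\Bigl\{C_A\Bigl[\frac{162970}{6561}+\frac{11120}{243}\zeta_3-\frac{1232}{27}\zeta_4\Bigr]
 -C_F\Bigl[\frac{454808}{6561}+\frac{11552}{243}\zeta_3-\frac{896}{9}\zeta_4\Bigr]\Bigr\}.
\end{align}

\section{Conclusions}

The $O(n_f)$ terms of the $3$--loop OME $A_{Qg}$ belong to a series that can be computed at every loop order. Equations (\ref{main}) and (\ref{PS}) give this series for $A_{Qg}$ and $A_{Qq}^{\sf PS}$, for both color factors and all even $N$. Equation (\ref{gam}) gives the renormalized $A_{Qg}$ and the leading--$n_f$ part of $\gamma_{qg}$, including five and more loops. We have not reduced the finite sums to harmonic sums or transformed them to $x$--space. The terms with fewer powers of $n_f$, and the other OMEs, are still required for a complete $4$--loop matching.

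\end{document}
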